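# A short proof of the Γ-expansion for a confined Lennard-Jones chain with a point defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hudson expressed the first-order Γ-limit of a periodic chain with one impurity as an infinite cell problem. We give a short, self-contained proof under his hypotheses. The excess energy is written as a sum of site energies, all but four of which are nonnegative. The lower bound follows by discarding sites, and the upper bound by inserting a finite profile and rescaling. Neither bound uses a minimiser of the cell problem, its Euler–Lagrange equations, or a decay estimate. The proof also shows that a load with nonzero resultant in general adds a constant to the original formula, and it identifies this constant.

## 1. Introduction

### Previous results

Hudson [1] introduced the confined Lennard-Jones chain. His main theorem [1, §4] identifies the first-order Γ-limit of its energy with the infimum of a functional $\tilde E_\infty$ on $\ell^2(\mathbb Z)$. He also proves the zeroth-order limit and the exponential decay of minimisers of $\tilde E_\infty$. His thesis [2] returns to the model and also treats the order of the next term.

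The lower bound in [1] uses a discrete stress with its error estimates and three coercivity lemmas. The upper bound constructs a minimiser of $\tilde E_\infty$ and derives its Euler–Lagrange equations. A maximum principle, monotonicity and exponential decay then show that the minimiser lies in $\ell^1$. Finally, a recovery sequence is built on an intermediate scale of $\sqrt N$ atoms.

Related boundary layer energies were studied by Braides and Cicalese [3], by Scardia, Schlömerkemper and Zanini [4], and by Hall, Hudson and van Meurs [5]. Carioni, Fischer and Schlömerkemper [6] prove first-order compactness for nonconvex chains with external forces. These papers treat other models, and I know of no proof of Hudson's theorem other than his own.

All comparisons below, including the correction, refer to the arXiv version of [1]. I have not compared the proofs in the journal version or in [2].

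### What is new

1. **A shorter proof of the first-order limit (Section 3).** It uses only calculus and a diagonal subsequence. Two observations replace the machinery above:
   - Configurations of finite energy are increasing, hence uniformly bounded. The discrete load can therefore be replaced by the continuum load with a uniform error, before any compactness is known.
   - Changing finitely many strains changes the length of the chain by $O(\varepsilon)$. Rescaling the whole chain repairs this at a cost of $O(\varepsilon^2)$ per bulk site, so no summability or decay of the profile is needed.

2. **The formula for every load.** The chain in [1] is periodic and has one pinned atom. If $\int f\ne0$, the pin exerts a reaction force, which creates a second boundary layer with energy $\gamma\ge0$. This term is missing in [1]. We prove Hudson's formula in every case in which it is true, including whenever $\int f=0$, and the corrected formula in all other cases.

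Section 4 adds short proofs of the zeroth-order limit and of exponential decay. The main proof uses neither.

The explicit continuum minimiser, the subtraction of its stress, and the use of concavity and domination for lower bounds come from [1]. Splitting an excess energy into nonnegative local terms and gluing in eventually constant profiles are standard ideas; see [3, 4].

## 2. The model and the theorem

Fix $L>0$ and put $\Omega=[-\frac12,\frac12]$. For an integer $N\ge2$ let $\varepsilon=1/(2N)$ and $x_i=i\varepsilon$. Let
$$\mathcal A=\{y\in H^1(\Omega):y(-\tfrac12)=0,\ y(\tfrac12)=L\},$$
and write $u(x)=y(x)-L(x+\frac12)$. Let $\mathcal A^\varepsilon$ consist of the $y\in\mathcal A$ that are affine on each cell $[x_i,x_{i+1}]$. The *strains* of such a $y$ are
$$v_i=\frac{y(x_{i+1})-y(x_i)}{\varepsilon},\qquad -N\le i<N,$$
extended $2N$-periodically.

The potentials $\phi_1,\phi_2,\psi_1,\psi_2$ belong to $C^2(0,\infty)$, and the load $f$ belongs to $C^2(\Omega)$. As in [1], we assume that for some $l>0$, $\alpha\in(0,1)$ and $C\in\mathbb R$:

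- **(A1)** $\phi_1'',\psi_1''\ge l$, and $\phi_1(t),\psi_1(t)\to+\infty$ as $t\downarrow0$;
- **(A2)** $\phi_2$ and $\psi_2$ are concave;
- **(A3)** $\min(\phi_2,\psi_2)\ge-\alpha\min(\phi_1,\psi_1)-C$;
- **(A4)** $W:=\phi_1+\phi_2$ satisfies $W''\ge l$.

The impurity is atom $0$. Accordingly, for $i\in\mathbb Z$ set
$$\phi_{1,i}=\begin{cases}\psi_1,&i\in\{-1,0\},\\ \phi_1,&\text{otherwise,}\end{cases}\qquad
\phi_{2,i}=\begin{cases}\psi_2,&i\in\{-2,0\},\\ \phi_2,&\text{otherwise.}\end{cases}$$
If $y\in\mathcal A^\varepsilon$ and all its strains are positive, its energy is
$$\mathcal F^\varepsilon(y)=\varepsilon\sum_{i=-N}^{N-1}\Big[\phi_{1,i}(v_i)+\phi_{2,i}\big(\tfrac{v_i+v_{i+1}}2\big)+f(x_i)u(x_i)\Big].$$
For all other $y\in\mathcal A$ we set $\mathcal F^\varepsilon(y)=+\infty$. With $W=+\infty$ on $(-\infty,0]$, the continuum energy is
$$\mathcal F_0(y)=\int_\Omega \big(W(y')+fu\big)\,dx.$$

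For $s,t,q>0$ define
$$B(s,q)=W(s)-W(q)-W'(q)(s-q),\qquad
G(s,t)=\phi_2\big(\tfrac{s+t}2\big)-\tfrac12\phi_2(s)-\tfrac12\phi_2(t).$$
By (A4) and (A2), $B(s,q)\ge\frac l2(s-q)^2$ and $G\ge0$.

**The continuum minimiser.** By (A1) and (A3), $W(t)\to\infty$ as $t\downarrow0$. Together with (A4), this shows that $W':(0,\infty)\to\mathbb R$ is an increasing bijection with Lipschitz inverse. Put
$$p(x)=(W')^{-1}\Big(c+\int_{-1/2}^xf\Big),\qquad \bar y(x)=\int_{-1/2}^xp,$$
where the intermediate value theorem provides $c$ with $\bar y(\frac12)=L$. The function $p$ is positive and Lipschitz on $\Omega$, and $(W'(p))'=f$. Integration by parts gives $\int f(y-\bar y)=-\int W'(p)(y'-p)$ for $y\in\mathcal A$. Hence, whenever $\mathcal F_0(y)<\infty$,
$$\mathcal F_0(y)-\mathcal F_0(\bar y)=\int_\Omega B(y',p)\,dx.\tag{1}$$
So $\bar y$ is the unique minimiser of $\mathcal F_0$. The first-order functional is
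$$\mathcal F_1^\varepsilon(y)=\frac{\mathcal F^\varepsilon(y)-\mathcal F_0(\bar y)}{\varepsilon}.$$

**The cell problem at the impurity.** Let $F_0=p(0)$. For $r\in\ell^2(\mathbb Z)$ write $w_i=F_0+r_i$. Hudson's cell energy is
$$\tilde E_\infty(r)=\sum_{i\in\mathbb Z}\Big[\phi_{1,i}(w_i)+\phi_{2,i}\big(\tfrac{w_i+w_{i+1}}2\big)-W(F_0)-\phi_1'(F_0)r_i-\phi_2'(F_0)\tfrac{r_i+r_{i+1}}2\Big]\tag{2}$$
if all $w_i>0$, and $+\infty$ otherwise. The series converges absolutely by Taylor's theorem.

**The cell problem at the pin.** Let $F_\pm=p(\pm\frac12)$. Put $q_i=F_+$ for $i<0$ and $q_i=F_-$ for $i\ge0$. For positive sequences $z$ define
$$S(z)=\sum_{i\in\mathbb Z}\big[B(z_i,q_i)+G(z_i,z_{i+1})\big],\qquad \gamma=\inf S.$$
The choice $z_i=q_i$ shows that $0\le\gamma\le G(F_+,F_-)$.

**Theorem.** *As $\varepsilon\to0$, the functionals $\mathcal F_1^\varepsilon$ Γ-converge on $\mathcal A$, in the $L^2$ topology, to*
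$$\mathcal F_1(y)=\begin{cases}\displaystyle\inf_{\ell^2(\mathbb Z)}\tilde E_\infty+\gamma,&y=\bar y,\\ +\infty,&y\ne\bar y.\end{cases}$$
*The infima of $\tilde E_\infty$ and $S$ are attained. Moreover, $\gamma=0$ if and only if $\int_\Omega f=0$ or $\phi_2$ is affine between $F_-$ and $F_+$.*

The formula stated in [1] is this one without $\gamma$.

## 3. Proof of the theorem

### Step 1. Site energies

Let $W_i=\phi_{1,i}+\frac12(\phi_{2,i-1}+\phi_{2,i})$. Define $G_i\ge0$ like $G$, with $\phi_{2,i}$ in place of $\phi_2$. For any positive sequence $v$, the definitions give
$$\phi_{1,i}(v_i)+\phi_{2,i}\big(\tfrac{v_i+v_{i+1}}2\big)=W_i(v_i)+G_i(v_i,v_{i+1})+\tau_{i+1}-\tau_i,\tag{3}$$
where $\tau_i=\frac12\phi_{2,i-1}(v_i)$.

Let $y$ have finite discrete energy. Then $y$ increases from $0$ to $L$, so $|u|\le L$. We have $u=\sum_{|i|<N}u(x_i)\Lambda_i$, with the hat functions $\Lambda_i(x)=(1-|x-x_i|/\varepsilon)_+$. Since $\Lambda_i$ is symmetric about $x_i$ and has integral $\varepsilon$, Taylor's theorem gives
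$$\Big|\int_\Omega f\Lambda_i-\varepsilon f(x_i)\Big|\le\varepsilon^3\|f''\|_\infty .$$
Thus the discrete load term differs from $\int fu$ by at most $L\|f''\|_\infty\varepsilon^2$. Summing (3) and using $\tau_N=\tau_{-N}$, we obtain, uniformly in $y$,
$$\mathcal F^\varepsilon(y)=\varepsilon\sum_{i=-N}^{N-1}\big[W_i(v_i)+G_i(v_i,v_{i+1})\big]+\int_\Omega fu\,dx+O(\varepsilon^2).\tag{4}$$

Now put
$$h_i(s,t;q)=B(s,q)+(W_i-W)(s)+G_i(s,t).$$
Combining (4) with (1) gives the basic identity
$$\boxed{\ \mathcal F_1^\varepsilon(y)=\sum_{i=-N}^{N-1}e_i+O(\varepsilon),\qquad e_i=\frac1\varepsilon\int_{x_i}^{x_{i+1}}h_i(v_i,v_{i+1};p(x))\,dx.\ }\tag{5}$$
We extend $e_i$ with period $2N$.

Outside the *core* $\{-2,-1,0,1\}$, the function $h_i$ equals $h(s,t;q):=B(s,q)+G(s,t)$. We need three bounds:
$$h(s,t;q)\ge\tfrac l2(s-q)^2,\tag{6}$$
$$h(s,t;q)\le C_J\big[(s-q)^2+(s-t)^2\big]\quad\text{for }s,t,q\in J,\tag{7}$$
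$$h_i(s,t;q)\ge g(s):=(1-\alpha)\min(\phi_1,\psi_1)(s)-C'(1+s)\quad\text{for all } i \text{ and } q\in p(\Omega).\tag{8}$$
Bound (6) was noted in Section 2. In (7), $J$ is any compact interval in $(0,\infty)$, and the bound is Taylor's theorem. Bound (8) follows, for a suitable $C'$, from (A3) and $G_i\ge0$. By (A1), $g(s)\to+\infty$ as $s\to0$ and as $s\to\infty$. In particular, $g$ is bounded below.

The cell energy has the same form. For positive sequences $w$ put
$$H(w)=\sum_{i\in\mathbb Z}h_i(w_i,w_{i+1};F_0).$$
If $r=w-F_0\notin\ell^2$, then $H(w)=+\infty$ by (6). If $r\in\ell^2$, apply (3) to $w$. The $i$th term of (2) becomes
$$h_i(w_i,w_{i+1};F_0)+(\tau_{i+1}-\tau_i)-\tfrac12\phi_2'(F_0)(r_{i+1}-r_i).$$
The differences telescope to zero because $r_i\to0$ as $|i|\to\infty$, so $H(w)=\tilde E_\infty(r)$. The claimed value of $\mathcal F_1(\bar y)$ is therefore the finite number
$$m:=\inf H+\inf S.$$

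Finally, suppose that along a sequence of configurations with $\varepsilon\to0$ we have $v_i\to w_i>0$ and $v_{N+i}\to z_i>0$ for each fixed $i\in\mathbb Z$. Cell $i$ shrinks to $0$. Cell $N+i$, taken modulo $2N$, shrinks to $\frac12$ if $i<0$ and to $-\frac12$ if $i\ge0$. By continuity, for each fixed $K$,
$$\sum_{|i|\le K}(e_i+e_{N+i})\longrightarrow\sum_{|i|\le K}\big[h_i(w_i,w_{i+1};F_0)+h(z_i,z_{i+1};q_i)\big].\tag{9}$$

### Step 2. Compactness

Suppose $\mathcal F_1^\varepsilon(y)\le M$. In (5), the four core terms are bounded below and all other terms are nonnegative. Hence each $e_i$, and also the sum of the terms outside the core, is bounded above in terms of $M$.

By (8), all strains lie in a compact interval $J_M\subset(0,\infty)$ independent of $\varepsilon$. Using this on the four core cells and (6) on the others, we get
$$\|y'-\bar y'\|_{L^2}^2\le C_M\,\varepsilon.\tag{10}$$

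### Step 3. Lower bound

Let $(y^\varepsilon)$ be any sequence with $\liminf\mathcal F_1^\varepsilon(y^\varepsilon)<\infty$, and pass to a subsequence that realises the liminf. By Step 2 and a diagonal argument, we may assume that $v_i\to w_i>0$ and $v_{N+i}\to z_i>0$ for every $i\in\mathbb Z$.

Fix $K\ge2$. Discard from (5) all terms except the $e_i$ and $e_{N+i}$ with $|i|\le K$. The discarded terms are nonnegative. Apply (9) and then let $K\to\infty$. This gives
$$\liminf_{\varepsilon\to0}\mathcal F_1^\varepsilon(y^\varepsilon)\ge H(w)+S(z)\ge m.\tag{11}$$

### Step 4. Upper bound

Given $\eta>0$, choose $w,z$ with $H(w)+S(z)<m+\eta$. By (6), $w_i-F_0\to0$ and $z_i-q_i\to0$ as $|i|\to\infty$. Replace $w_i$ by $F_0$ and $z_i$ by $q_i$ for $|i|\ge K$. In each series this removes nonnegative tail terms and creates two junction terms, which tend to $0$ as $K\to\infty$. So we may assume that, for some fixed $K\ge2$,
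$$w_i=F_0\quad\text{and}\quad z_i=q_i\qquad\text{for }|i|\ge K.$$

For large $N$ define a $2N$-periodic sequence by
$$\tilde v_i=w_i,\quad \tilde v_{N+i}=z_i\quad(|i|\le K),\qquad\qquad \tilde v_i=p(x_i)\quad(K<|i|<N-K).$$
Up to a bounded number of terms, $\varepsilon\sum_{i=-N}^{N-1}\tilde v_i$ is a Riemann sum for the Lipschitz function $p$. It therefore equals $L+O(\varepsilon)$. Hence there is a factor $\theta_\varepsilon=1+O(\varepsilon)$ such that the positive numbers $v_i=\theta_\varepsilon\tilde v_i$ are the strains of some $y^\varepsilon\in\mathcal A^\varepsilon$.

For each fixed $i$ we have $v_i\to w_i$ and $v_{N+i}\to z_i$. So (9) applies, and its right side is exactly $H(w)+S(z)$.

For each remaining index, $K<|i|<N-K$, both $v_i$ and $v_{i+1}$ equal $p(x)+O(\varepsilon)$ for $x\in[x_i,x_{i+1}]$, uniformly in $i$. (For $i=-K-1$ and $i=N-K-1$ this uses $w_{-K}=F_0$ and $z_{-K}=F_+$.) By (7), each of these $e_i$ is $O(\varepsilon^2)$, so their sum is $O(\varepsilon)$. Therefore
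$$\lim_{\varepsilon\to0}\mathcal F_1^\varepsilon(y^\varepsilon)=H(w)+S(z)<m+\eta.$$

### Conclusion

Steps 3 and 4 show that $\inf\mathcal F_1^\varepsilon\to m$. Choose $y^\varepsilon$ with $\mathcal F_1^\varepsilon(y^\varepsilon)\to m$. By (10), $y^\varepsilon\to\bar y$ in $H^1$, so this is a recovery sequence for $\bar y$. The liminf inequality at $\bar y$ is (11).

If a sequence converges in $L^2$ to some $y\ne\bar y$, then by (10) no subsequence has energy bounded above. Its energy thus tends to $+\infty$. This proves the Γ-convergence.

Applying Step 3 to the recovery sequence yields $w,z$ with $H(w)+S(z)=m$. So both infima are attained.

In particular, $\gamma=0$ if and only if $S(z)=0$ for some $z$. By (6) this forces $z_i=q_i$ for all $i$, so it happens exactly when $G(F_+,F_-)=0$. A concave function meets a chord at its midpoint only if it is affine along that chord. Hence $\gamma=0$ exactly when $F_+=F_-$ or $\phi_2$ is affine between them. Finally, $W'(F_+)-W'(F_-)=\int_\Omega f$, so $F_+=F_-$ if and only if $\int_\Omega f=0$. ∎

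**Example: $\gamma$ cannot be omitted.** Take
$$\phi_1(t)=\psi_1(t)=t^{-1}+2t^2,\qquad \phi_2(t)=\psi_2(t)=-t^2,\qquad f\equiv1.$$
The hypotheses hold with $l=2$ and $\alpha=\frac12$. There is no impurity, so $H\ge0$ and $\inf\tilde E_\infty=0$. But $F_+\ne F_-$ and $G(s,t)=\frac14(s-t)^2$. By Cauchy–Schwarz, every $z$ satisfies
$$S(z)\ge(z_{-1}-F_+)^2+\tfrac14(z_{-1}-z_0)^2+(z_0-F_-)^2\ge\tfrac16(F_+-F_-)^2.$$
Thus $\gamma>0$. In [1, §4.2] this contribution is lost when the term $T_2$ is bounded by $C\varepsilon^2$ away from the impurity. At $i=N-1$ that bound requires $\bar y'(\frac12)=\bar y'(-\frac12)$.

## 4. The zeroth-order limit and exponential decay

**Proposition 1.** *The functionals $\mathcal F^\varepsilon$ Γ-converge to $\mathcal F_0$ on $\mathcal A$ in the $L^2$ topology.*

*Proof.* Let $y^\varepsilon\to y$ in $L^2$. For the liminf inequality we may assume that the energies are bounded. Fix $\delta\in(0,\frac12)$ and let $\Omega_\delta=\Omega\setminus[-\delta,\delta]$. The $W_i$ are uniformly bounded below and $G_i\ge0$, so for $2\varepsilon<\delta$ formula (4) gives
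$$\mathcal F^\varepsilon(y^\varepsilon)\ge\int_{\Omega_\delta}W((y^\varepsilon)')\,dx-C\delta+\int_\Omega fu\,dx+o(1).$$
Since $W$ grows at least quadratically, $(y^\varepsilon)'\rightharpoonup y'$ in $L^2(\Omega_\delta)$. The first integral is a convex functional of the derivative. It is strongly lower semicontinuous by Fatou's lemma, hence weakly lower semicontinuous. Letting $\varepsilon\to0$ and then $\delta\to0$ proves the liminf inequality.

For the limsup inequality, first let $y$ be piecewise affine with finitely many pieces and positive slopes. Let $y^\varepsilon\in\mathcal A^\varepsilon$ interpolate $y$ at the nodes. Its strains lie between the extreme slopes of $y$. For all but a bounded number of indices, we have $W_i=W$ and $y'=v_i=v_{i+1}$ on cell $i$. So (4) gives $\mathcal F^\varepsilon(y^\varepsilon)\to\mathcal F_0(y)$.

A general $y$ with $\mathcal F_0(y)<\infty$ has $y'>0$ almost everywhere. Its interpolants $y_k$ on uniform meshes therefore have positive slopes, and they converge uniformly to $y$. Jensen's inequality gives $\int W(y_k')\le\int W(y')$. A diagonal argument finishes the proof. ∎

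**Proposition 2.** *Let $r$ minimise $\tilde E_\infty$ and put $w_i=F_0+r_i$. Let $\kappa$ be the supremum of $|\phi_2''|$ on the convex hull of $\{w_i:i\ge1\}$. Then*
$$|r_i|\le\lambda^{i-1}|r_1|\quad(i\ge2),\qquad \lambda=\frac{\kappa}{4l+\kappa}<1.$$

The reflection $i\mapsto-1-i$ preserves $\tilde E_\infty$, so the corresponding bound holds on the left. The estimate puts the convex hull within distance $|r_1|$ of $F_0$. It therefore implies the rate $C/(l+C)$ of [1], where $C$ bounds $|\phi_2''|$ on that neighbourhood.

*Proof.* The number $\kappa$ is finite because $w_i>0$ and $w_i\to F_0>0$. For $i\ge2$, stationarity in $r_i$ reads
$$\phi_1'(w_i)+\tfrac12\phi_2'\big(\tfrac{w_{i-1}+w_i}2\big)+\tfrac12\phi_2'\big(\tfrac{w_i+w_{i+1}}2\big)=W'(F_0).$$
Substitute $\phi_1'=W'-\phi_2'$ and apply the mean value theorem. This gives
$$d_ir_i=a_i(r_{i-1}-r_i)+b_i(r_{i+1}-r_i),\qquad d_i\ge l,\quad 0\le a_i,b_i\le\kappa/4.$$

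Let $M_k=\max_{i\ge k}|r_i|$. For $k\ge2$ choose $i\ge k$ with $|r_i|=M_k$. The last relation also holds for $-r$ with the same coefficients, so we may assume $r_i=M_k$. Then $r_{i+1}-r_i\le0$, and hence
$$lM_k\le\tfrac\kappa4(M_{k-1}-M_k).$$
That is, $M_k\le\lambda M_{k-1}$. Since $\lambda<1$, the case $k=2$ forces $M_1=|r_1|$. The claim follows by induction. ∎

## References

[1] T. Hudson, *Gamma-expansion for a 1D confined Lennard-Jones model with point defect*, arXiv:1203.4121 (2012). Journal version: Netw. Heterog. Media 8 (2013).

[2] T. Hudson, *Stability and Regularity of Defects in Crystalline Solids*, DPhil thesis, University of Oxford, 2014.

[3] A. Braides and M. Cicalese, *Surface energies in nonconvex discrete systems*, Math. Models Methods Appl. Sci. 17 (2007), 985–1037.

[4] L. Scardia, A. Schlömerkemper and C. Zanini, *Boundary layer energies for nonconvex discrete systems*, Math. Models Methods Appl. Sci. 21 (2011), 777–817.

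[5] C. L. Hall, T. Hudson and P. van Meurs, *Asymptotic analysis of boundary layers in a repulsive particle system*, arXiv:1609.03236.

[6] M. Carioni, J. Fischer and A. Schlömerkemper, *External forces in the continuum limit of discrete systems with non-convex interaction potentials: Compactness for a Γ-development*, arXiv:1811.09857.
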